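\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,mathtools}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{hyperref}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\F}{\mathbb F}
\newcommand{\TT}{\mathbb T}\newcommand{\II}{\mathbb I}\newcommand{\A}{\mathbb A}
\newcommand{\cO}{\mathcal O}\newcommand{\cL}{\mathcal L}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\fm}{\mathfrak m}\newcommand{\gs}{\mathfrak g}
\newcommand{\bfm}{\mathbf m}\newcommand{\qq}{\mathsf q}
\newcommand{\cyc}{\mathrm{cyc}}\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\Frob}{\mathrm{Frob}}\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\pr}{\operatorname{pr}}\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\inv}{\operatorname{inv}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
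\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Rankin--Selberg products at an Eisenstein prime]{The Iwasawa main conjecture for Rankin--Selberg products at an Eisenstein prime of arbitrary slope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be an odd prime and $f$ a $p$-ordinary newform whose residual representation is irreducible and $p$-distinguished. Let $h$ be a newform of smaller weight whose residual representation is reducible, with constituents $\bar\xi_1,\bar\xi_2$. Nothing is assumed about $h$ at $p$: it may have positive slope or be supercuspidal. We prove that the characteristic ideal of the Selmer group of $f\otimes h$ divides the $p$-adic $L$-function integrally. We also prove that the two are equal if the main conjecture holds for $f\otimes\xi_1$ and $f\otimes\xi_2$. Jha, Shekhar and Vangala had obtained this equality modulo a uniformizer, for ordinary $h$. Our results hold over the whole Eisenstein component of the $p$-adic Hecke algebra and need no hypothesis on $\mu$-invariants.
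\end{abstract}
\maketitle

\section*{Introduction}
Let $f$ and $h$ be newforms, with $f$ ordinary at $p$ and of larger weight than $h$. Whatever the behaviour of $h$ at $p$, the product $f\otimes h$ has a bounded $p$-adic $L$-function and a Greenberg Selmer group, and the Iwasawa main conjecture relates them. This article treats the conjecture in that generality when $p$ is an Eisenstein prime for $h$. Our main interest is in forms $h$ that lie in no Hida family.

For a single ordinary form, many cases of the main conjecture are due to Kato \cite{Kato} and Skinner--Urban \cite{SU}. For two ordinary forms, Lei--Loeffler--Zerbes \cite{LLZ} and Kings--Loeffler--Zerbes \cite{KLZ} proved one divisibility under a big image hypothesis, which excludes Eisenstein primes. Wan \cite{Wan} proved cases of the other divisibility when $f$ has complex multiplication. B\"uy\"ukboduk and Lei obtained Euler system bounds when one form is non-ordinary of finite slope \cite{BL1}, and for certain residually reducible CM families \cite{BL2}; see also \cite{CGS}. The closest result is that of Jha, Shekhar and Vangala \cite[Corollary 0.3]{JSV}. For ordinary $h$ with reducible residual representation, and under several further hypotheses, they deduce the main conjecture for $f\otimes h$ \emph{modulo a uniformizer} from the main conjectures for two Dirichlet twists of $f$.

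We fix notation. Let $p$ be odd and fix embeddings of $\bar\Q$ in $\mathbb C$ and $\bar\Q_p$. Let $K/\Q_p$ be a sufficiently large finite extension, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. Put $\Gamma=\Gal(\Q_\cyc/\Q)$ and $\Lambda=\cO[[\Gamma]]$. Throughout, $f\in S_k(\Gamma_0(N),\eta)$ is a $p$-ordinary newform with $p\nmid N$ and $k\ge3$, subject to the same hypotheses as in \cite{JSV}:
\begin{itemize}
\item[] (irr-$f$)\quad $\bar\rho_f$ is irreducible;
\item[] ($p$-dist)\quad the two characters of $\bar\rho_f|_{G_p}$ are distinct;
\end{itemize}
and, if $p=3$, the group $\Gamma_0(N)/\{\pm1\}$ is torsion-free. Let $h$ be a cuspidal newform of weight $1\le l<k$, of \emph{any} level and character, such that
\begin{equation}\tag{$\bar\rho_h$-red}\label{red}
\bar\rho_h^{\,\mathrm{ss}}\cong\bar\xi_1\oplus\bar\xi_2 .
\end{equation}
Let $\xi_i$ be the Teichm\"uller lift of $\bar\xi_i$. Choose stable lattices $T_f\subset V_f$ and $T_h\subset V_h$ in the attached Galois representations, and let $T_f^+\subset T_f$ be the $G_p$-stable line with unramified quotient. The submodule $T_f^+\otimes T_h$ defines the Greenberg Selmer group of $T_f\otimes T_h\otimes K/\cO$ over $\Q_\cyc$. We write $\Ch(f\otimes h)$ for the characteristic ideal of its Pontryagin dual, taken to be $0$ if the dual is not torsion. We write $L_p(f\otimes h)$ for Hida's $p$-adic $L$-function, with the full Euler factors at all bad primes different from $p$. The objects $\Ch(f\otimes\xi_i)$ and $L_p(f\otimes\xi_i)$ are defined likewise, using the canonical periods of $f$. Precise definitions are in \S\ref{sec:L}.

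\begin{theorem}\label{thmA}
For every $h$ satisfying \eqref{red}, $L_p(f\otimes h)$ belongs to the ideal $\Ch(f\otimes h)$ of $\Lambda$. If $k\ge l+2$, the dual Selmer group of $f\otimes h$ is $\Lambda$-torsion.
\end{theorem}

\begin{theorem}\label{thmB}
Suppose that
\begin{equation}\tag{IMC$_\xi$}\label{imc}
\big(L_p(f\otimes\xi_1)\,L_p(f\otimes\xi_2)\big)=\Ch(f\otimes\xi_1)\,\Ch(f\otimes\xi_2).
\end{equation}
Then for every $h$ satisfying \eqref{red} we have
\[
\big(L_p(f\otimes h)\big)=\Ch(f\otimes h)\qquad\text{in }\Lambda .
\]
Conversely, if this equality holds for one such $h$ with $L_p(f\otimes h)\ne0$, then \eqref{imc} holds.
\end{theorem}

Both theorems are specialisations of a statement about families. Let $\II$ be the branch of the Hida family through $f$. Let $\TT$ be the local factor attached to $\bar\xi_1\oplus\bar\xi_2$ of the Hecke algebra of \emph{all} $p$-adic modular forms of a fixed tame level (\S\ref{sec:hecke}). We construct elements $\cL_1$ and $\cD_1$ of $(\II\hat\otimes\TT)[[\Gamma]]$ that interpolate, respectively, the imprimitive $p$-adic $L$-functions and the imprimitive characteristic ideals.

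\begin{theorem}\label{thmC}
There is $u\in(\II\hat\otimes\TT)[[\Gamma]]$ with $\cL_1=u\,\cD_1$. It is a unit if and only if \eqref{imc} holds.
\end{theorem}

\begin{remark}
(i) We may replace $h$ by the newform attached to $h\otimes\omega^{-j}$, where $\omega$ is the Teichm\"uller character. So the theorems cover the twists by $\chi_\cyc^{-j}$ studied in \cite{JSV}, for every $j\in\Z$. None of the hypotheses (i)--(iv) of \cite[Theorem 0.2]{JSV} is needed.

(ii) We do not prove \eqref{imc} in general; Theorem \ref{thmB} shows that it is necessary. It follows from the two main conjectures assumed in \cite{JSV}. See \cite{SU}, \cite[Theorem A]{Sk} and \cite[Theorem C]{Xu} for known cases.

(iii) When $k=l+1$, we prove that the dual Selmer group is torsion only if both $L_p(f\otimes\xi_i)$ have $\mu$-invariant zero. The divisibility and the equality do not depend on this.
\end{remark}

\begin{example}[See \S\ref{sec:ex}]
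Let $p=5$, let $f$ be the newform 52.6.a.a, and let $h$ correspond to the elliptic curve $y^2+xy+y=x^3+x^2-3x+1$. Then $h$ is supercuspidal at $5$. The main conjecture holds unconditionally for $f\otimes h\otimes\omega^a$ for every $a$, and for $a=1,2$ both sides have $\lambda$-invariant $1$.
\end{example}

The plan is that of Greenberg--Vatsal \cite{GV}: prove one divisibility, then check equality at a congruent Eisenstein series. There are two obstacles. The Beilinson--Flach classes of \cite{LZ} require $h$ to have finite slope, and a congruence says nothing if the $\mu$-invariant is positive. We remove both by adding variables $X_1,\dots,X_r$ that come from Dirichlet characters of auxiliary prime conductors. With enough of them, the algebraic $p$-adic $L$-function is non-zero modulo the maximal ideal of $\II\hat\otimes\TT$. By Weierstrass division, divisibility by it is then a closed condition on the pair $(f,h)$. We verify it on a dense set of pairs in which $h$ has small positive slope.

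Several ideas are borrowed. The construction of $\cL_1$ is Hida's \cite{Hida}, in the form given to it for deformation spaces by Loeffler \cite{Lo2}. Density of crystalline points is used to propagate Kato's main conjecture by Fouquet and Wan \cite{FW}. Auxiliary cyclic fields in which the bad primes split, and the calculation of Bockstein maps by Frobenius elements and commutators, appear in the work of Xu \cite{Xu}. Xu attributes these, and the patching of tame primes along an ultrafilter, to a manuscript of OpenAI and to work of Fan and Wan. In \cite{Xu} the method is applied at the prime $(\varpi)$ to residually irreducible representations. Ours are residually reducible, so we apply it at points of characteristic zero with $X\ne0$, and we prove the version needed.

In \S\ref{sec:setup} we introduce the Hecke algebras and the auxiliary primes. The analytic and algebraic elements are constructed in \S\ref{sec:L} and \S\ref{sec:Sel}. In \S\ref{sec:tame} we study the auxiliary variables, and in \S\ref{sec:BF} we prove the divisibility on the dense set. The theorems are proved in \S\ref{sec:IMC}, and \S\ref{sec:ex} contains examples.

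\section{Preliminaries and Setup}\label{sec:setup}
Frobenius elements are arithmetic. We write $x\sim y$ for equality up to a unit, $\gs(\cdot)$ for Gauss sums, and $[z]$ for the image in $\Gamma$ of $z\in\Z_p^\times$. Put $\langle z\rangle=z\,\omega(z)^{-1}$. We enlarge $\cO$ whenever this is convenient.

Choose $J_0\ge5$ prime to $p$ and divisible by $N$ and by the prime-to-$p$ parts of the level of $h$ and of $\mathrm{cond}(\xi_1)\mathrm{cond}(\xi_2)$. Choose a prime $c\nmid6pJ_0$. Let $\Sigma$ be the set of primes dividing $pcJ_0$, put $J=(cJ_0)^3$, and assume $\mu_J\subset\cO$. Let $g$ be the Eisenstein series of weight one with Galois representation $\xi_1\oplus\xi_2$.

\subsection{Hecke algebras}\label{sec:hecke}
Katz's ring of $p$-adic modular forms of tame level $L$ is the closure in $\cO[[\qq]]$ of the integral expansions in $\sum_{l\ge2}M_l(\Gamma_1(L);K)$. We use the following facts \cite{Katz}, \cite[\S1]{Hida}. The ring contains the integral forms of all weights on $\Gamma_1(Lp^b)$. It has a diamond action of $\Z_p^\times\times(\Z/L)^\times$. It is stable under twisting the coefficients by a continuous function on $\Z_p$. Tame traces and the tame Atkin--Lehner operator $W_L$ are defined on the Igusa tower, so they preserve integrality (for $W_L$, after adjoining $\mu_L$).

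Take the closed algebra generated by the Hecke and diamond operators away from $\Sigma$ in tame level $J_0$, and let $\TT$ be its local factor attached to $\bar\xi_1\oplus\bar\xi_2$. This complete local Noetherian ring carries a pseudo-representation of $G_\Sigma$ and a weight character $\kappa_\TT:\Z_p^\times\to\TT^\times$. Both $h$ and $g$ define points of $\TT$.

Let $\kappa_\II$ be the weight character of $\II$. By (irr-$f$) and ($p$-dist), the pair $T_f^+\subset T_f$ deforms to a pair $T_\II^+\subset T_\II$ of free $\II$-modules with free quotient. Put $\A=\II\hat\otimes_\cO\TT$.

A \emph{classical pair} is a point $(f',h')$ of $\A$ of the following kind: $f'$ is a newform of level $N$ and weight $k'\geq 3$, through its ordinary stabilisation, and $h'$ is a newform or Eisenstein series of weight $l'<k'$. The pair is \emph{good} if $k'\ge l'+3$, the form $h'$ is cuspidal of level dividing $J_0$, and the Hecke polynomial of $h'$ at $p$ has a root of slope strictly between $0$ and $(l'-2)/2$.

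\begin{lemma}\label{dense}
\textup{(i)} An element of $\A$ that vanishes at all good pairs is zero.

\textup{(ii)} For a good pair, $V_{h'}|_{G_p}$ and $V_{f'}\otimes V_{h'}$ are absolutely irreducible.
\end{lemma}
\begin{proof}
(i) By definition, an element of $\TT$ that vanishes at all eigensystems in $M_l(\Gamma_1(J_0))$, $l\ge2$, is zero. Given such an eigensystem, choose a root of its Hecke polynomial at $p$ of slope $\sigma>0$. This gives a point of the eigencurve \cite{Bu}, which is a $p$-adic limit of points of slope $\sigma$ and integer weights $l'\to\infty$. For $l'>2\sigma+2$ these points are classical \cite{Co}, and their slope shows that they are neither Eisenstein nor new at $p$. So the forms $h'$ that occur in good pairs are dense in $\TT$. For each of them, the forms $f'$ of large weight are dense in $\II$. Since $\II$ is topologically free over $\cO$, (i) follows.

(ii) A crystalline subcharacter of $V_{h'}|_{G_p}$ would give a root of slope $0$ or $l'-1$. If the tensor product were reducible, $\mathrm{ad}^0V_{f'}$ and $\mathrm{ad}^0V_{h'}$ would share a constituent. One of dimension at least two is excluded by its Hodge--Tate weights, as $k'>l'$. One of dimension one means that both forms have CM by the same field. Then $p$ splits in that field because $f'$ is ordinary, so $V_{h'}|_{G_p}$ is reducible, a contradiction.
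\end{proof}

\subsection{Auxiliary primes}
Since $p$ is odd, $\bar\rho_f$ is absolutely irreducible. Hence the commutator subgroup of its image is not a $p$-group. So we can fix $\tau\in G_{\Q^{\mathrm{ab}}}$, of profinite order prime to $p$, with $\bar\rho_f(\tau)\ne1$. The matrix $\bar\rho_f(\tau)$ is semisimple of determinant $1$, so it has no eigenvalue $1$. Note that $\tau$ fixes all $p$-power roots of all rational numbers.

Let $F_0$ be the field cut out by $\bar\rho_f,\bar\xi_1,\bar\xi_2$. A prime $q\notin\Sigma$ is \emph{$n$-admissible} if $q\equiv1\pmod{p^n}$, every $\ell\in\Sigma$ is a $p^n$-th power modulo $q$, and $\Frob_q$ is conjugate to $\tau$ in $\Gal(F_0/\Q)$. There are infinitely many such primes, by the Chebotarev theorem. For each we fix a surjection $\lambda_q:(\Z/q)^\times\to\Z/p^n$.

For an ordered product $m=q_1\cdots q_r$ of distinct $n$-admissible primes, put $\Sigma_m=\Sigma\cup\{q_1,\dots,q_r\}$ and $D_m=(\Z/p^n)^r$. Let $a\mapsto\{a\}$ be the map $(\Z/m)^\times\to D_m$ given by the $\lambda_{q_i}$. As a Galois character, \emph{it is trivial on $G_v$ for every $v\in\Sigma$}. We suppress $n$ from this notation.

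A \emph{tame system} of rank $r$ is a sequence $\bfm=(m_n)_{n\ge1}$, where $m_n$ is a product of $r$ distinct $n$-admissible primes. We \emph{enlarge} it by appending further primes. Fix a non-principal ultrafilter on the set of indices $n$; all limits are taken along it. Let $S$ be a complete local Noetherian $\cO$-algebra with finite residue field, and write $X=(X_1,\dots,X_r)$. Then
\[
S[D_{m_n}]=S[[X]]\big/\big((1+X_i)^{p^n}-1\big)_{1\le i\le r}.
\]
By compactness, every sequence $x_{m_n}\in S[D_{m_n}]$ has a limit $x_\bfm\in S[[X]]$. Taking limits is a ring homomorphism. A finite order character of $\Z_p^r$ is a character of $D_{m_n}$ for large $n$. We call it \emph{primitive} if it is non-trivial on every factor. If $S$ is $p$-torsion-free, a power series that vanishes at all primitive characters is zero.

\section{The \texorpdfstring{$p$}{p}-adic \texorpdfstring{$L$}{L}-functions}\label{sec:L}
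Let $f_0$ be the ordinary stabilisation of $f$, with $U_p$-eigenvalue $\alpha_f$ and congruence number $c_f$. For an ordinary form of level $Np$, let $\pr_f$ be $c_f$ times the coefficient of $f_0$ in it. With $w_M=\begin{psmallmatrix}0&-1\\M&0\end{psmallmatrix}$, put
\[
\Omega_f=p^{k/2-1}\langle f_0^\rho|w_{Np},f_0\rangle_{Np}/c_f ,
\]
where $f_0^\rho$ has the complex conjugate coefficients. Our hypotheses on $f$ have two known consequences. First, $\Omega_f$ is a $p$-adic unit times the product $\Omega_f^+\Omega_f^-$ of the canonical periods (Hida; see \cite[Theorem 3.10]{JSV}). Second, there is an $\II$-valued functional $\pr_\II$ on ordinary $\II$-adic forms that specialises at each $f'$ to a unit times $\pr_{f'}$ (see \cite[\S3.3]{Hs}).

We also use Hida's formula \cite[Theorem 5.1, \S8]{Hida}, restated in \cite[Theorem 1.2]{JSV}. Let $L$ be a multiple of $N$ prime to $p$. Let $G\in M_l(\Gamma_0(Lp^\beta),\psi_G)$, with $l<k$, have $a(n,G)=0$ for $p\mid n$. Put
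\[
E=\sum_{p\nmid a}\qq^a\sum_{d\mid a,\ (d,L)=1}\eta\psi_G^{-1}(d)\,d^{k-l-1}.
\]
Then, for a $p$-adic unit $\nu$ depending only on $f$ and $l$,
\begin{equation}\label{hida}
\pr_f\big(e^{\mathrm{ord}}\Tr_{L/N}(GE)\big)=\nu\,L^{1+l/2}\,(l-1)!\,\Big(\frac{p^{l/2}}{\alpha_f}\Big)^{\beta}\,\frac{D(l,f_0,G|w_{Lp^\beta})}{\pi^{l+1}\Omega_f}.
\end{equation}
Here $\Tr_{L/N}$ is Hida's twisted trace from $\Gamma_0(L)$ to $\Gamma_0(N)$. The series $D(s,f_0,F)$ is $\sum a(n,f_0)a(n,F)n^{-s}$, multiplied by the usual Dirichlet $L$-function without its factors at primes dividing the level.

In the next proposition $(f,h)$ denotes any classical pair. We write the character of $h$ as $\psi_J\psi_p$, with $\psi_p$ its $p$-part.

\begin{proposition}\label{Lp}
There are elements $\cL_m\in\A[[\Gamma]][D_m]$ with the following properties.

\textup{(i)} Let $(f,h)$ be a classical pair, and suppose that $m=1$ or that the pair is good. Let $\chi$ be a character of $D_m$ and $\phi$ a character of $\Gamma$ of sufficiently large conductor $p^t$. Put $\theta=\omega^{1-l}\phi$. The value of $\cL_m(f,h)$ at $(\langle\cdot\rangle^{l-1}\phi,\chi)$ is
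\begin{equation}\label{interp}
\nu\,(l-1)!\,\Big(\frac{p^{l-1}}{\alpha_f^2\psi_J(p)}\Big)^{t}\gs(\theta)\,\gs(\theta\psi_p^{-1})\,
\frac{L^{\Sigma_m}(f\otimes h\otimes\chi^{-1}\theta^{-1},l)}{\pi^{l+1}\Omega_f},
\end{equation}
where $\nu$ is a unit depending only on the pair.

\textup{(ii)} The image of $\cL_{mq}$ in $\A[[\Gamma]][D_m]$ is a unit times $\cL_m$.
\end{proposition}
\begin{proof}
Put $L=Jm^2$ and $\mathbf F=\sum_{(a,pL)=1}T(a)\{a\}^{-1}\qq^a$. This is a $p$-adic modular form of tame level $L$ with coefficients in $\TT[D_m]$. Indeed, over the quotient of $\TT$ acting on finitely many weights, it is a sum of classical forms and has integral expansion. The form $\mathbf F|W_L$ has coefficients in the same ring. For $\Gal(K(\mu_L)/K)$ acts on it through tame diamond operators at powers of $p$ that are $1$ modulo $J$, and $\{p\}=1$.

Let $\mathbf G$ be the twist of $\mathbf F|W_L$ by the function $z\mapsto z\,\kappa_\TT(z)^{-1}[z]$ on $\Z_p^\times$. Let $\epsilon$ be the character by which $\Z_p^\times\times(\Z/L)^\times$ acts on $\mathbf G$. Define the Eisenstein family $\mathbf E$ like $E$, with summand $d^{-1}(\kappa_\II\eta\epsilon^{-1})(d)$. Then $\mathbf{GE}$ has weight $\kappa_\II$ and tame character $\eta$. Put
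\[
\cL_m=\pr_\II\big(e^{\mathrm{ord}}\Tr_{L/N}(\mathbf{GE})\big).
\]

At the point in (i), $\mathbf F$ becomes $F=\sum_{(a,pL)=1}a(a,h)\chi^{-1}(a)\qq^a$, and $\mathbf G$ becomes a unit times $G=(F|W_L)\otimes\theta\psi_p^{-1}$. Write $n(x)=\begin{psmallmatrix}1&x\\0&1\end{psmallmatrix}$. If $bb'L\equiv-1\pmod{p^t}$, then
\[
n(b/p^t)\,w_{Lp^{2t}}\,n(-b'/p^t)=p^t\begin{pmatrix}bL&-(1+bb'L)/p^t\\Lp^t&-Lb'\end{pmatrix}.
\]
The last matrix acts on $F$ as $\psi_J(-p^t)\psi_p(b)^{-1}W_L$, by \cite[Proposition 1.1]{AL} and $\chi(-p)=1$. Multiplying by $\theta(b)$ and summing over $b$ gives
\[
(F\otimes\theta^{-1})|w_{Lp^{2t}}=\psi_J(-p^t)\,(\theta^{-1}\psi_p)(-L)\,\frac{\gs(\theta^{-1}\psi_p)}{\gs(\theta)}\,G .
\]
Insert this in \eqref{hida} with $\beta=2t$. The series $D(s,f_0,F\otimes\theta^{-1})$ is the $L$-function in \eqref{interp}. We obtain \eqref{interp} up to the factor $\phi(J)$ and, for good pairs, a fixed monomial in $m,m^k,m^l,\theta(m)$. These are values of a unit of $\A[[\Gamma]]$, by which we divide $\cL_m$. This proves (i).

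By (i) and Lemma \ref{dense}, the image of $\cL_{mq}$ is $\cL_m$ times the Euler polynomial at $q$. That polynomial reduces in $\F$ to $\det(1-\bar\rho_f(\tau))^2\ne0$. This proves (ii).
\end{proof}

For $V=V_f\otimes V_h$ or $V=V_f\otimes\xi_i$, put
\[
P_\Sigma=\prod_{\ell\in\Sigma,\ \ell\ne p}\det\big(1-\ell^{-1}[\ell]^{-1}\Frob_\ell\mid V_{I_\ell}\big)\in\Lambda .
\]
This element has $\mu$-invariant zero and interpolates the inverses of the Euler factors at $\Sigma\setminus\{p\}$. We define
\[
L_p(f\otimes h)=\cL_1(f,h)/P_\Sigma .
\]
It satisfies \eqref{interp} with the full $L$-function, and this determines it up to a unit. That it lies in $\Lambda$ is part of Theorem \ref{thmA}. The Mazur--Tate--Teitelbaum function $L_p(f\otimes\xi)$ \cite{MTT} takes at $\phi$, for $t$ large, the value
\[
\alpha_f^{-t}\,\gs(\xi^{-1}\phi)\,L(f\otimes\xi\phi^{-1},1)\big/\big(2\pi i\,\Omega_f^{\xi(-1)}\big).
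\]

\begin{lemma}\label{eis}
The functions $L_p(f\otimes g)$ and $L_p(f\otimes\xi_1)L_p(f\otimes\xi_2)$ are non-zero and have the same $\mu$- and $\lambda$-invariants.
\end{lemma}
\begin{proof}
The characters $\xi_1,\xi_2$ have opposite parities, and all the Gauss sums involved have the valuation of $p^{t/2}$. By \eqref{interp} and $\Omega_f\sim\Omega_f^+\Omega_f^-$, the two functions have the same valuation at every $\phi$ of large order. The values are non-zero because $k\ge3$. Now apply the Weierstrass preparation theorem.
\end{proof}

\begin{lemma}\label{euler}
For a good pair and any tame system, $P_\Sigma$ divides $\cL_\bfm(f,h)$ in $\Lambda[[X]]$.
\end{lemma}
\begin{proof}
By Weierstrass division, it suffices to show that $P_\Sigma$ divides $\chi(\cL_m(f,h))$ in $\Lambda\otimes\bar\Q_p$ for every $m$ and every primitive $\chi$. We follow Chen and Hsieh \cite{CH}. They treat two ordinary forms, but this step takes place away from $p$.

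Formula \eqref{hida} comes from a Rankin--Selberg integral. This is a product of local integrals $\Psi_v(s,W_v,W'_v,\Phi_v)$ of two Whittaker functions and a Schwartz function. For $\ell\in\Sigma\setminus\{p\}$, our data make $\Psi_\ell$ a monomial in $\ell^{-s}$. Replace them by arbitrary data defined over $\bar\Q$, and keep the data at the other places. The construction still gives an element of $\Lambda\otimes\bar\Q_p$. Indeed, $\mathrm{GL}_2(\Q_\ell)$ acts on $p$-adic modular forms by bounded operators commuting with $e^{\mathrm{ord}}$, and the Eisenstein measure exists for every $\Phi_\ell$. Since $\theta$ is unramified at $\ell$, it enters $\Psi_\ell$ only through $\ell^{-s}\mapsto\theta^{-1}(\ell)\ell^{-s}$. By \cite[Theorem 14.8]{Ja}, the local $L$-factor is a finite sum of such integrals. The corresponding finite sum of measures satisfies \eqref{interp} with the factors at $\Sigma\setminus\{p\}$ restored, so it is the required quotient.
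\end{proof}

\section{Selmer complexes and characteristic ideals}\label{sec:Sel}
\subsection{Selmer data}
Let $S$ be as in \S\ref{sec:setup}. A \emph{Selmer datum} over $S$ consists of the following.
\begin{itemize}
\item A finite free $S$-module $T$ with a continuous action of $G_\Sigma$, whose residual constituents are among $\bar\rho_f\otimes\bar\xi_1$ and $\bar\rho_f\otimes\bar\xi_2$.
\item For each $v\in\Sigma$, a perfect complex $U_v$ with a map to the cochain complex $C^\bullet(G_v,T)$. Over the residue field, we require $U_v$ to have cohomology in degrees $0,1,2$, and the map to be injective on $H^0$.
\end{itemize}
Let $U_v^-$ be the cone of that map. Put $T_m=T\otimes S[D_m]$, where $\sigma$ acts on the second factor by $\{\sigma\}^{-1}$. The Selmer complex \cite{Ne} is
\[
C_m=\mathrm{Cone}\Big(C^\bullet(G_{\Sigma_m},T_m)\to\bigoplus_{v\in\Sigma}U_v^-\otimes S[D_m]\Big)[-1].
\]
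It is perfect and commutes with base change, also for non-commutative coefficients \cite[1.6.5]{FK}.

Let $q$ be admissible. Then $q\equiv1\pmod p$ and $\Frob_q$ has no eigenvalue $1$ on the residual representation $\bar T$. So the local cohomology and the unramified cohomology at $q$ vanish. Hence $C_{mq}\otimes^{\mathbf L}S[D_m]\simeq C_m$, and there is an exact triangle
\begin{equation}\label{tri}
R\Gamma_c(G_{\Sigma_m},T_m)\to C_m\to\bigoplus_{v\in\Sigma}U_v\otimes S[D_m].
\end{equation}
Over the residue field, $H^0(C_m)$ injects into $H^0(\Q,\bar T)=0$. Likewise $H^3(C_m)$ is a quotient of the dual of $H^0(\Q,\bar T^*(1))=0$. So a minimal resolution of $C_m$ has the form
\[
S[D_m]^{s+\delta}\xrightarrow{\ M_m\ }S[D_m]^s\qquad\text{in degrees }1,2,
\]
with $s$ and $\delta$ independent of $m$. We call $\delta$ the \emph{index}. Minimal resolutions are unique up to isomorphism. So we can and do choose $M_{mq}$ to lift $M_m$ whenever a prime is appended. A tame system gives a limit matrix $M_\bfm$ over $S[[X]]$, and the matrix of an enlargement reduces to $M_\bfm$ when the new variables are set to $0$.

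Let $T_0$ be $T_f\otimes T_h$ for a classical pair, or $T_f\otimes\xi_i$. Let $T=T_0\otimes\Lambda$, where $\sigma$ acts on $\Lambda$ by $[\sigma]^{-1}$. Let $T^+\subset T$ be defined by $T_f^+$, put $T^-=T/T^+$, and take $U_p=C^\bullet(G_p,T^+)$. At $\ell\ne p$ there are two choices:
\[
U_\ell=C^\bullet(G_\ell,T)\quad(\emph{imprimitive}),\qquad U_\ell=C^\bullet(G_\ell/I_\ell,T^{I_\ell})\quad(\emph{unramified}).
\]
Both data have index $0$, by the Euler characteristic formulae. We write $\Delta_m^\Sigma$ and $\Delta_m$, respectively, for $\det M_m$.

\begin{lemma}\label{char}
\textup{(i)} For every character $\chi$ of $D_m$, we have $\chi(\Delta_m^\Sigma)\sim P_\Sigma\,\chi(\Delta_m)$.

\textup{(ii)} $\Delta_1$ generates $\Ch(f\otimes h)$, respectively $\Ch(f\otimes\xi_i)$.
\end{lemma}
\begin{proof}
(i) For the unramified condition, $U_\ell^-$ is the complex given by $\Frob_\ell-1$ on $H^1(I_\ell,T_0)\otimes\Lambda$, in degrees $1,2$. Since $H^1(I_\ell,V)=V_{I_\ell}(-1)$, this map is injective, and its cokernel has the $\ell$-factor of $P_\Sigma$ as characteristic element. Now use multiplicativity of characteristic ideals.

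(ii) Put $A=T_0\otimes K/\cO$. The group $H^1(C_1\otimes^{\mathbf L}\Lambda^\vee)$ is dual to the cokernel of the transpose of $M_1$. By Shapiro's lemma, it maps onto the group of classes in $H^1(\Q_\Sigma/\Q_\cyc,A)$ that vanish at all places $w\nmid p$ and in $H^1(\Q_{\cyc,p},A^-)$. The kernel is a quotient of the sum of $H^0(\Q_{\cyc,p},A^-)$ and a finite group. Unramified classes at $w\nmid p$ are trivial. So if $H^0(\Q_{\cyc,p},A^-)$ is finite, our group agrees with the Greenberg Selmer group up to finite kernel and cokernel.

Suppose that this $H^0$ is infinite. Then $V_h|_{G_p}$ (or $\xi_i$) contains a character whose restriction to $\Q_{\cyc,p}$ is unramified with value $\alpha_f^{-1}$ at Frobenius. By \cite{Sa} and purity, any character in $V_h|_{G_p}$ is the product of a power of $\chi_\cyc$, a character of finite order, and an unramified character whose value has complex absolute value at least $p^{-(l-1)/2}$. (For finite image this is clear.) This contradicts $|\alpha_f|=p^{(k-1)/2}$ and $k>l$.
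\end{proof}

\subsection{Interpolation over the Hecke algebra}
There need not be a Galois representation on a free $\TT$-module. The determinants can be interpolated nevertheless.

\begin{proposition}\label{univ}
There are elements $\cD_m\in\A[[\Gamma]][D_m]$ with the following properties.
\begin{enumerate}
\item[(i)] At each classical pair, $\cD_m$ specialises to a unit times $\Delta_m^\Sigma$, for any choice of $T_h$.
\item[(ii)] Modulo the maximal ideal of $\A$, we have $\cD_m\sim\Delta^\Sigma_m(f\otimes\xi_1)\,\Delta^\Sigma_m(f\otimes\xi_2)$.
\item[(iii)] The image of $\cD_m$ in $\A[[\Gamma]]$ is a unit times $\cD_1$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\cE$ be the Cayley--Hamilton quotient of $\TT[[G_\Sigma]]$. It is finite over $\TT$ \cite[Proposition 3.6]{WE}. As $\bar\xi_1\ne\bar\xi_2$, it is a generalised matrix algebra $\begin{psmallmatrix}\TT&\cE_{12}\\ \cE_{21}&\TT\end{psmallmatrix}$ \cite[Theorem 1.4.4]{BC}. Put $S=\A[[\Gamma]][D_m]$ and $\cE_S=\cE\otimes_\TT S$. The simple $\cE_S$-modules are $\bar\xi_1$ and $\bar\xi_2$.

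Form the imprimitive Selmer complex of $T_\II\otimes_\II\cE_S$, twisted by $[\cdot]^{-1}\{\cdot\}^{-1}$, with local condition $T_\II^+\otimes\cE_S$ at $p$. It is a perfect complex of right $\cE_S$-modules. Its derived tensor product with $\bar\xi_i$ has cohomology only in degrees $1$ and $2$, of equal dimensions. So its minimal resolution consists of two isomorphic projective modules. After adding the identity map of a complement, it is given by a square matrix $M$ over $\cE_S$.

The algebra $\cE_S$ embeds in a $2\times2$ matrix algebra over a commutative $S$-algebra \cite[\S1.3]{BC}. Let $\cD_m$ be the determinant of the image of $M$. Each monomial of this determinant has equally many factors from $\cE_{12}$ and $\cE_{21}$, so $\cD_m\in S$. Let $\rho$ be a representation whose trace specialises that of $\TT$. Then $\rho$ factors through $\cE$, and $\cD_m$ specialises to $\det\rho(M)$. Base change gives (i), and the choice $\rho=\bar\xi_1\oplus\bar\xi_2$ gives (ii). Part (iii) follows from uniqueness of minimal resolutions.
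\end{proof}

\section{Variation with the auxiliary primes}\label{sec:tame}
In this section the coefficient ring is a complete discrete valuation ring $B$, of either characteristic, with maximal ideal $\fm$ and fraction field $K_B$. A Selmer datum over $B$ is \emph{regular} if $T\otimes K_B$ is absolutely irreducible and the modules $H^2(U_v)$ and $H^0(U_v^-)$ are torsion for all $v\in\Sigma$.

\begin{proposition}\label{key}
Consider a regular datum, a tame system $\bfm$ of rank $r$, and a point $0\ne a\in\fm^{\oplus r}$. Let $x$ and $y$ be a non-zero column and row vector with $M_\bfm(a)x=0$ and $yM_\bfm(a)=0$. Then $\bfm$ has an enlargement $\bfm'$ of rank $r+1$ with
\[
y\cdot\frac{\partial M_{\bfm'}}{\partial X_{r+1}}(a,0)\cdot x\ne0 .
\]
\end{proposition}
\begin{proof}
Scale $x$ and $y$ to be primitive vectors over $B$. The substitution $X=a$ defines a map $B[D_{m_n}]\to B/\fm^n$. Let $e_n\le n$ be maximal such that $M_{m_n}(a)x$ and $yM_{m_n}(a)$ vanish modulo $\fm^{e_n}$. Then $e_n\to\infty$. Put
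\[
B_n=B/\fm^{e_n},\qquad m=m_n,\qquad G=G_{\Sigma_m},\qquad W=T_m\otimes B_n,\qquad W'=\mathrm{Hom}(W,B_n)(1).
\]
Below, $O(1)$ denotes an integer independent of $n$.

The vector $x$ is a class in $H^1(C_m\otimes B_n)$. Let $x_n$ be a cocycle representing its image in $H^1(G,W)$. The vector $y$ is a surjection $H^2(C_m\otimes B_n)\to B_n$. By Poitou--Tate duality, its pullback to $H_c^2(G,W)$ is the pairing with a cocycle $y_n$ with values in $W'$. By regularity, $\fm^{O(1)}$ kills $H^0(U_v^-\otimes B_n)$ and $H^2(U_v\otimes B_n)$. So the definition of $C_m$ and \eqref{tri} show that the classes of $x_n$ and $y_n$ have annihilators contained in $\fm^{e_n-O(1)}$.

\smallskip\noindent\emph{Step 1: values of the cocycles.}
Let $H\subset G$ be the subgroup acting trivially on $W$, $\mu_{p^n}$ and $F_0$. Say $a_1\ne0$, and put $t=1+a_1$, so that $t^2\ne1$. Some element $\gamma$ of inertia at the first prime of $m$ acts by $t$ on $W$ and by $t^{-1}$ on $W'$. It is central in $G/H$. Hence $t-1$ kills $H^1(G/H,W)$ and $H^1(G/H,W')$. Therefore the homomorphisms $x_n|_H$ and $y_n|_H$ are non-zero modulo $\fm^{O(1)}$.

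Let $Z\subset W\oplus W'$ be the span of the pairs $(x_n(\sigma),y_n(\sigma))$, $\sigma\in H$. It is $G$-stable. Applying $\gamma-t^{\pm1}$, we see that it contains $t-t^{-1}$ times each of its two projections. By absolute irreducibility, the algebra generated by $G$ in $\mathrm{End}(T)$ contains $\fm^{O(1)}\mathrm{End}(T)$, and similarly for the dual. Thus $Z\supset\fm^{O(1)}(W\oplus W')$. By bilinearity, there are $\sigma_1,\sigma_2\in H$ with
\begin{equation}\label{comm}
\langle x_n(\sigma_2),y_n(\sigma_1)\rangle-\langle x_n(\sigma_1),y_n(\sigma_2)\rangle\not\equiv0\pmod{\fm^{O(1)}}.
\end{equation}

\smallskip\noindent\emph{Step 2: the cup product.}
For $v\in\Sigma$, the restriction of $x_n$ to $G_v$ comes from $H^1(U_v\otimes B_n)$. Its image in $H^2_c(G,W)$ therefore dies in $H^2(C_m\otimes B_n)$. This says that $\inv_v(x_n\cup y_n)=0$. The same holds at $v\mid m$, where $H^1(G_v,W)=0$. Since $\Q$ has class number one, $x_n\cup y_n=d\varepsilon$ for a continuous cochain $\varepsilon:G\to B_n(1)$. For $\sigma\in\tau H$ put
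\[
\beta(\sigma)=\varepsilon(\sigma)-\big\langle(\sigma-1)^{-1}x_n(\sigma),\,y_n(\sigma)\big\rangle .
\]
Define $\varsigma\in H$ by $\sigma_1\sigma_2=\sigma_2\sigma_1\varsigma$. Then $x_n(\varsigma)=y_n(\varsigma)=0$. On elements fixing $\mu_{p^n}$ we have
\[
\varepsilon(\sigma\sigma')=\varepsilon(\sigma)+\varepsilon(\sigma')-\langle x_n(\sigma),\sigma y_n(\sigma')\rangle .
\]
It follows that $\beta(\tau\varsigma)-\beta(\tau)=\varepsilon(\varsigma)$, and that $\varepsilon(\varsigma)$ is the left side of \eqref{comm}. So one of $\sigma=\tau$ and $\sigma=\tau\varsigma$ has $\beta(\sigma)\not\equiv0\pmod{\fm^{O(1)}}$.

This $\sigma$ agrees with $\tau$ on $F_0$. It fixes $\mu_{p^n}$ and the $p^n$-th roots of all primes in $\Sigma_m$, because $\varsigma$ is a commutator of elements fixing $\mu_{p^n}$. By the Chebotarev theorem, there is an $n$-admissible prime $q\nmid m$ such that $\beta(\Frob_q)=\beta(\sigma)$ and $\lambda=\lambda_q$ vanishes on $G_v$ for all $v\in\Sigma_m$.

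\smallskip\noindent\emph{Step 3: the Bockstein map.}
Since $p^nB_n=0$, we can specialise $M_{mq}$ to $B_n[Y]/(Y^2)$ by $X=a$, $X_{r+1}=Y$. The result is $M_m(a)+YM'_n$ for a matrix $M_n'$. The class of $M'_nx$ is the image of $x$ under the connecting map $H^1\to H^2$ of this deformation.

On cochains, the connecting map is the cup product with $\pm\lambda$. As $\lambda$ vanishes on $G_v$ for $v\in\Sigma_m$, the image of $x$ is represented, up to sign, by a compactly supported cocycle $(\lambda\cup x_n,(b_v))$ with $b_v=0$ for $v\ne q$. The cochain $b_q$ satisfies $db_q=\lambda\cup x_n$. This determines it up to a coboundary, since $H^1(G_q,W)=0$. On $G_q$ we have $x_n=dw$ with $w=(\Frob_q-1)^{-1}x_n(\Frob_q)$, so we may take $b_q=-\lambda\cup w$.

Now $\lambda\cup x_n\cup y_n=-d(\lambda\cup\varepsilon)$. Tate's formula for the global pairing gives
\[
yM'_nx=\pm\inv_q\big(\lambda\cup(\varepsilon-w\cup y_n)\big).
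\]
On $G_q$, the cocycle $\varepsilon-w\cup y_n$ is an unramified homomorphism with value $\beta(\Frob_q)$ at Frobenius, and $\lambda$ is totally ramified. So $yM'_nx$ has the same valuation as $\beta(\Frob_q)$. In particular $yM_n'x\not\equiv0\pmod{\fm^{O(1)}}$.

Append this $q$ to $m_n$ whenever $e_n$ is large enough for the argument, and any admissible prime otherwise. Passing to the limit proves the proposition.
\end{proof}

\begin{corollary}\label{nonzero}
For a regular datum of index $0$, every tame system has an enlargement $\bfm$ with $\det M_\bfm\ne0$. All enlargements of $\bfm$ have the same property.
\end{corollary}
\begin{proof}
Among the enlargements with $r\ge1$, choose one for which the rank of $M_\bfm$ is largest. Choose $a\ne0$ at which this rank is attained. If $\det M_\bfm=0$, we can apply Proposition \ref{key} to some $x,y$. By maximality, $M_{\bfm'}(a,Y)$ has the same rank as $M_\bfm(a)$. So $x$ extends to a solution of $M_{\bfm'}(a,Y)x(Y)=0$ over $K_B[[Y]]$. Differentiating at $0$ and multiplying by $y$ contradicts the proposition. The last statement follows by specialisation.
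\end{proof}

The next theorem takes the place of the usual Euler system argument.

\begin{theorem}\label{bound}
Let $B$ have characteristic $0$. Consider a regular datum of index $0$ with $U_p=C^\bullet(G_p,T^+)$ and $U_\ell=C^\bullet(G_\ell,T)$ for $\ell\ne p$. Let $\mathbf e\in H^1(G_p,T^-)$ be non-torsion. Suppose given elements $\Theta_m\in B[D_m]$ such that:
\begin{enumerate}
\item[(a)] $\mathbf e\otimes\Theta_m$ is the image of a class in $H^1(G_{\Sigma_m},T_m)$;
\item[(b)] for every enlargement $\bfm'$ of a tame system $\bfm$, setting the new variables to $0$ takes $\Theta_{\bfm'}$ to a unit times $\Theta_\bfm$.
\end{enumerate}
If $\det M_\bfm\ne0$, then $\det M_\bfm$ divides $\Theta_\bfm$ in $B[[X]][1/p]$.
\end{theorem}
\begin{proof}
Let $d_\bfm$ be the denominator of $\Theta_\bfm/\det M_\bfm$ in the factorial ring $B[[X]]$. By (b), $d_\bfm$ divides the specialisation of $d_{\bfm'}$ for every enlargement $\bfm'$. In particular we may assume $r\ge2$.

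Represent $\mathbf e$ by a cocycle, and enlarge $U_p$ to the preimage in $C^\bullet(G_p,T)$ of $B\mathbf e\subset C^1(G_p,T^-)$. Since $\mathbf e$ is non-torsion, this is a regular datum of index $1$. Call its matrices $M_m^\sharp$. Its Selmer complex is also given by the matrix $(M_m\,|\,b_m)$, where $b_m$ represents the image of $\mathbf e\otimes1$ in $H^2(C_m)$. So $(M_\bfm\,|\,b_\bfm)$ is equivalent to the sum of $M_\bfm^\sharp$ and an identity block. By (a) and compactness, $\Theta_\bfm b_\bfm$ lies in the image of $M_\bfm$. By Cramer's rule, $d_\bfm$ divides all maximal minors of $(M_\bfm\,|\,b_\bfm)$, and hence those of $M_\bfm^\sharp$.

Suppose the theorem is false. Consider all pairs consisting of an enlargement of $\bfm$ and a prime factor $P\nmid p$ of its denominator. Choose one for which the rank $\varrho$ of $M^\sharp$ modulo $P$ is largest, and rename that enlargement $\bfm$. Then $\varrho$ is less than the number of rows. As $r\ge2$, there is a point $a\ne0$, over a finite extension $B'$ of $B$, with $P(a)=0$ and with $M^\sharp_\bfm(a)$ of rank $\varrho$. So there is $y\ne0$ with $yM_\bfm^\sharp(a)=0$, and $\ker M_\bfm^\sharp(a)$ has dimension at least $2$.

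Apply Proposition \ref{key} over $B'$ to $y$ and some $x_1\ne0$ in this kernel. This gives a variable $Y_1$ with $y(\partial M^\sharp/\partial Y_1)x_1\ne0$. Choose $x_2\ne0$ in the kernel with $y(\partial M^\sharp/\partial Y_1)x_2=0$. A second application, at the point $(a,0)$, gives a variable $Y_2$ with $y(\partial M^\sharp/\partial Y_2)x_2\ne0$. Let $\bfm''$ be the resulting system.

Over $K_{B'}[[Y_1,Y_2]]$, split off an identity block of size $\varrho$ from $M^\sharp_{\bfm''}(a,Y_1,Y_2)$. The entries of the remaining block generate the ideal of $(\varrho+1)$-minors. Their linear terms span the space of linear forms, by the choice of $Y_1,Y_2$. So this ideal is $(Y_1,Y_2)$.

On the other hand $d_{\bfm''}(a,0,0)=0$, so some prime factor $P''\nmid p$ of $d_{\bfm''}$ vanishes at $(a,0,0)$. By maximality of $\varrho$, it divides all $(\varrho+1)$-minors. Then $(Y_1,Y_2)$ lies in a proper principal ideal, which is absurd.
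\end{proof}

\section{Divisibility at the good pairs}\label{sec:BF}
In this section $(f,h)$ is a good pair, and $\cL_m$ stands for $\cL_m(f,h)$. For a continuous character $\kappa$ of $\Gamma$, put $B=\cO[\kappa]$ and $T_\kappa=T_f\otimes T_h\otimes\kappa^{-1}$. By Lemma \ref{dense}(ii), the unramified datum for $T_\kappa$ is always regular. The imprimitive datum is regular if $P_\Sigma(\kappa)\ne0$.

The unit root for $f$ and the root of small slope for $h$ triangulate the $(\varphi,\Gamma)$-module of $V_f^-\otimes V_h$. Let $\mathscr F^{-+}$ be the resulting submodule of rank one, and $\mathscr F^{--}$ the quotient. Loeffler and Zerbes \cite{LZ} construct Beilinson--Flach classes ${}_c\mathcal{BF}^{f,h}_m$ for $V_f\otimes V_h$ over $\Q(\mu_{mp^\infty})$, with distribution coefficients. They have the following properties.
\begin{itemize}
\item[(BF1)] Their specialisations at any $\kappa$ are unramified outside $\Sigma_m$ and have denominators bounded independently of $m$ \cite[Theorem 3.5.9, Proposition 2.4.7, \S8.1]{LZ}.
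\item[(BF2)] Their images in the local cohomology of $\mathscr F^{--}$ vanish \cite[Theorem 7.1.2]{LZ}.
\item[(BF3)] Apply the Perrin-Riou regulator of $\mathscr F^{-+}$ to ${}_c\mathcal{BF}^{f,h}_1$ and pair with the de Rham class $\eta_f\otimes\omega_h$. The result is $R_c\cdot L_p^{\mathrm{imp}}(f,h)$. Here $R_c\in\Lambda[1/p]$ is non-zero and depends on $h$ only through its weight and the value of its character at $c$ \cite[Theorem 7.1.5]{LZ}.
\end{itemize}
The function $L_p^{\mathrm{imp}}(f,h)\in\Lambda[1/p]$ satisfies \eqref{interp}, with the Rankin series $D$ of the two newforms in place of $L^\Sigma$, and with a non-zero constant depending only on $f$ and $l$ in place of $\nu$ (see \cite{Lo1}). It is non-zero, because $k\ge l+3$.

\begin{proposition}\label{BF}
For all but finitely many $\kappa$ the following holds. If $\bfm$ is a tame system with $\Delta^\Sigma_\bfm(\kappa)\ne0$, then $\Delta^\Sigma_\bfm(\kappa)$ divides $\cL_\bfm(\kappa)$ in $B[[X]][1/p]$.
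\end{proposition}
\begin{proof}
Let $\chi$ be a primitive character of $D_m$, and put $h_\chi=h\otimes\chi^{-1}$. Since $\chi(\ell)=1$ for all $\ell\in\Sigma$, the interpolation formulae give
\begin{equation}\label{compare}
R_c\cdot L_p^{\mathrm{imp}}(f,h_\chi)=R\cdot\chi(\cL_m),
\end{equation}
with $R\in\mathrm{Frac}(\Lambda)^\times$ independent of $m$ and $\chi$. Discard the zeros and poles of $R$ and the zeros of $P_\Sigma\cL_1$. Discard also the finitely many $\kappa$ for which $\mathscr F^{-+}(\kappa^{-1})$ or $\mathscr F^{--}(\kappa^{-1})$ has non-zero $H^0$ or $H^2$. Then $H^1(\mathscr F^{-+}(\kappa^{-1}))$ is a line in $H^1(G_p,T_\kappa^-)[1/p]$. Let $\mathbf e$ be an integral generator of this line. By (BF3), the regulator is non-zero on it.

By corestriction and Shapiro's lemma, ${}_c\mathcal{BF}_m^{f,h}$ gives a class $z_m$ with coefficients in $T_\kappa\otimes B[D_m][1/p]$. After multiplication by a fixed power of $p$, (BF1) and (BF2) show that $z_m$ is integral with local image $\mathbf e\otimes\Theta_m$, where $\Theta_m\in B[D_m]$.

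We compute $\chi(\Theta_m)$ for primitive $\chi$. The class ${}_c\mathcal{BF}_m^{f,h}$ is determined by geometric classes of levels $mp^t$. The class of level $mp^t$ is the push-forward of an Eisenstein class along $z\mapsto(z,z+1/mp^t)$. This description is \cite[Proposition 2.7.4]{LLZ}; it rests on the norm compatibility of Eisenstein classes, which holds with coefficients by \cite[\S4]{KLZ}. Write $1/mp^t=a/m+b/p^t$. The map is then the one defining a class of level $p^t$, with tame level multiplied by $m^2$, followed by $(z_1,z_2)\mapsto(z_1,z_2+a/m)$. The group $\Gal(\Q(\mu_m)/\Q)$ permutes the residues $a$.

Hence the $\chi$-component of $z_m$ is obtained from a class with $m=1$ by applying, in the second factor,
\[
t_\chi=\sum_{a\bmod m}\chi(a)\,(z\mapsto z+a/m)_* .
\]
This holds up to the fixed power of $p$ and a unit independent of $\chi$. The transpose of $t_\chi$ sends $h$ to $\gs(\chi)h_\chi$. It commutes with $p$-stabilisation, as $\chi(p)=1$. So $t_\chi$ identifies $V_{h_\chi}$ with $V_h\otimes\chi^{-1}$, and ${}_c\mathcal{BF}_1^{f,h_\chi}$ with the $\chi$-component of $z_m$. It also identifies $\omega_{h_\chi}$ with $\omega_h$, up to Gauss sums of fixed powers of $\chi$ and a unit independent of $\chi$.

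These Gauss sums are values of units of $\Z_p[D_m]$. Indeed, $\sum_a\zeta_m^a\{a\}$ has augmentation $\pm1$, and it has coefficients in $\Z_p$ because $\{p\}=1$. The identification is $G_p$-equivariant, so it respects the regulators. By (BF3) for $h_\chi$ and \eqref{compare}, we get
\[
\chi(\Theta_m)=C\cdot\chi\big(\nu_m\,\cL_m(\kappa)\big),
\]
with $\nu_m\in B[D_m]^\times$ and $C\ne0$ independent of $m$ and $\chi$.

Primitive characters are dense, so $\Theta_\bfm\sim C\,\cL_\bfm(\kappa)$ for every tame system. Condition (b) of Theorem \ref{bound} now follows from Proposition \ref{Lp}(ii), and that theorem gives the result.
\end{proof}

\begin{proposition}\label{good}
If $\Delta_\bfm^\Sigma\not\equiv0\pmod\varpi$, then $\Delta_\bfm^\Sigma$ divides $\cL_\bfm$ in $\Lambda[[X]]$.
\end{proposition}
\begin{proof}
Write $\cL_\bfm/\Delta^\Sigma_\bfm=b/d_\bfm$ in lowest terms. We first show that $d_\bfm\in\Lambda$, up to a unit. Choose $0\ne Q\in\varpi\Lambda$ that vanishes at the characters excluded in Proposition \ref{BF} and at the finitely many $\kappa$ with $\Delta_\bfm^\Sigma(\kappa)=0$. Suppose that a prime factor of $d_\bfm$ does not divide $Q$. Then there is a $\bar\Z_p$-valued point $(\kappa,a)$ at which $d_\bfm$ vanishes and $Qb$ does not. But $d_\bfm(\kappa)$ divides $b(\kappa)$ in $B[[X]][1/p]$, by Proposition \ref{BF}. This is a contradiction. The same argument applies to every enlargement $\bfm'$, and specialisation shows that $d_\bfm\mid d_{\bfm'}$.

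By hypothesis $\varpi\nmid d_\bfm$. Let $P\in\Lambda$ be an irreducible distinguished polynomial and $\kappa$ a zero of $P$. Corollary \ref{nonzero}, applied to the unramified datum for $T_\kappa$, gives $\bfm'$ with $\Delta_{\bfm'}(\kappa)\ne0$. Choose $\chi$ of finite order at which this power series does not vanish. Lemma \ref{char}(i) for this $\chi$, and Lemma \ref{euler}, give
\[
\mathrm{ord}_P\,\Delta^\Sigma_{\bfm'}\le\mathrm{ord}_P\,P_\Sigma\le\mathrm{ord}_P\,\cL_{\bfm'} .
\]
So $P\nmid d_{\bfm'}$, and hence $P\nmid d_\bfm$. Thus $d_\bfm$ is a unit.
\end{proof}

\section{The Iwasawa main conjecture}\label{sec:IMC}
We return to the forms $f$ and $h$ of the Introduction.

\begin{proof}[Proof of Theorem \ref{thmC}]
Reduce the imprimitive data for $f\otimes\xi_1$ and $f\otimes\xi_2$ modulo $\varpi$. They become regular data over $\F[[\Gamma]]$, because $\bar\rho_f$ is absolutely irreducible with finite image and $[\cdot]$ has infinite order on every $G_v$. Apply Corollary \ref{nonzero} to each in turn. By Proposition \ref{univ}(ii), we obtain a tame system $\bfm$ such that
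\[
\cD_\bfm\in\A[[\Gamma]][[X]]=\A[[X_0,X_1,\dots,X_r]]
\]
is non-zero modulo the maximal ideal of $\A$.

After a substitution $X_i\mapsto X_i+X_0^{n_i}$ $(i\geq1)$, the Weierstrass division theorem applies to $\cD_\bfm$ in the variable $X_0$. Write $\cL_\bfm=u_\bfm\cD_\bfm+\mathcal R$, where $\mathcal R$ is a polynomial in $X_0$ of degree less than the Weierstrass degree. This division is unique, so it commutes with specialisation at any point of $\A$. By Propositions \ref{univ}(i) and \ref{good}, $\mathcal R$ vanishes at every good pair. So $\mathcal R=0$, by Lemma \ref{dense}(i). Undo the substitution and set $X_1=\dots=X_r=0$. By Propositions \ref{Lp}(ii) and \ref{univ}(iii), we obtain $\cL_1=u\,\cD_1$ with $u\in\A[[\Gamma]]$.

Now specialise at $(f,g)$ and cancel $P_\Sigma$. By Lemma \ref{char},
\[
\big(L_p(f\otimes g)\big)=u(f,g)\,\Ch(f\otimes\xi_1)\,\Ch(f\otimes\xi_2).
\]
The ring $\A[[\Gamma]]$ is local, so $u$ is a unit if and only if $u(f,g)$ is. By Lemma \ref{eis}, this happens if and only if the two sides of \eqref{imc} have the same $\mu$- and $\lambda$-invariants. That is equivalent to \eqref{imc}, because $\Ch(f\otimes\xi_i)$ divides $L_p(f\otimes\xi_i)$ in $\Lambda[1/p]$ by \cite[Theorem 17.4]{Kato}.
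\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
Specialise $\cL_1=u\,\cD_1$ at $(f,h)$ and cancel $P_\Sigma$. By Proposition \ref{univ}(i) and Lemma \ref{char},
\[
\big(L_p(f\otimes h)\big)=u(f,h)\,\Ch(f\otimes h),\qquad u(f,h)\in\Lambda .
\]
This is the divisibility. If \eqref{imc} holds, then $u$ is a unit and we have equality. Conversely, suppose that equality holds and $L_p(f\otimes h)\ne0$. Then $u(f,h)$ is a unit, so $u$ is a unit and \eqref{imc} holds.

Suppose $k\ge l+2$. The functional equation relates the $L$-values in \eqref{interp} to values at $k-1\ge(k+l)/2$, which are non-zero by \cite{Sh}. So $L_p(f\otimes h)\ne0$, and the dual Selmer group is torsion. The same conclusion holds for $k=l+1$ if both $L_p(f\otimes\xi_i)$ have $\mu$-invariant zero. For then $\cL_1(f,h)\equiv\cL_1(f,g)\not\equiv0\pmod\varpi$, by Lemma \ref{eis}.
\end{proof}

\section{Examples}\label{sec:ex}
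\begin{example}\label{ex1}
Let $(f,p)$ be one of the three pairs of \cite[\S7]{JSV}: the twist of Ramanujan's form of weight $12$ by the character of $\Q(\sqrt{-23})$ with $p=11$, or the form 52.6.a.a or 19.6.a.d with $p=5$. It is shown there that the main conjecture holds for $f\otimes\omega^a$ for every $a$, with $\mu=0$. So Theorem \ref{thmB} applies to \emph{every} newform $h$ of weight less than $k$ whose residual constituents are powers of $\omega$. For all these $h$, the dual Selmer group is torsion and $(L_p(f\otimes h))=\Ch(f\otimes h)$. In particular, equality holds for the twists at which \cite[Examples 7.1, 7.2]{JSV} give only a congruence.
\end{example}

\begin{example}
Take $p=5$ and $f=$ 52.6.a.a. Let $h$ correspond to the curve $y^2+xy+y=x^3+x^2-3x+1$. The point $(1,0)$ has order $5$, so $\bar\rho_h^{\,\mathrm{ss}}=1\oplus\omega$. The discriminant is $-2^5\cdot5^2$ and the $j$-invariant is $5$-integral. So inertia at $5$ acts on the Weil--Deligne representation through a group of order $6$. As $6\nmid p-1$, the form $h$ is supercuspidal at $5$, and no twist of it has finite slope. By Example \ref{ex1}, the main conjecture holds for $f\otimes h\otimes\omega^a$ for every $a$.

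The elements $P_\Sigma$ for $h\otimes\omega^a$ and for the corresponding Eisenstein series are congruent modulo $\varpi$. Indeed, both factors at $2$ are trivial, since $f$ is supercuspidal there and $h$ is not. At the other primes different from $5$, the form $h$ is unramified. By Lemma \ref{eis},
\[
\lambda(f\otimes h\otimes\omega^a)=\lambda(f\otimes\omega^a)+\lambda(f\otimes\omega^{a+1}).
\]
By \cite[Example 7.2]{JSV}, $\lambda(f\otimes\omega^a)$ is $1$ for $a\equiv2\pmod4$ and $0$ otherwise. So for $a=1,2$, the $p$-adic $L$-function and the characteristic ideal are given by the same distinguished polynomial of degree one.
\end{example}

\begin{thebibliography}{MTT}
\bibitem[AL]{AL} A. O. L. Atkin and W. Li, \emph{Twists of newforms and pseudo-eigenvalues of $W$-operators}, Invent. Math. 48 (1978).
\bibitem[BC]{BC} J. Bella\"iche and G. Chenevier, \emph{Families of Galois representations and Selmer groups}, Ast\'erisque 324 (2009).
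\bibitem[BL1]{BL1} K. B\"uy\"ukboduk and A. Lei, \emph{Iwasawa theory of twists of elliptic modular forms over imaginary quadratic fields at inert primes}, arXiv:2008.08411.
\bibitem[BL2]{BL2} K. B\"uy\"ukboduk and A. Lei, \emph{Iwasawa theory for $\mathrm{GL}_2\times\mathrm{Res}_{K/\Q}\mathrm{GL}_1$}, arXiv:2002.07519.
\bibitem[Bu]{Bu} K. Buzzard, \emph{Eigenvarieties}, in $L$-functions and Galois representations, Cambridge Univ. Press, 2007.
\bibitem[CGS]{CGS} F. Castella, G. Grossi and C. Skinner, \emph{Mazur's main conjecture at Eisenstein primes}, arXiv:2303.04373.
\bibitem[CH]{CH} S.-Y. Chen and M.-L. Hsieh, \emph{On primitive $p$-adic Rankin--Selberg $L$-functions}, Adv. Stud. Pure Math. 86 (2020).
\bibitem[Co]{Co} R. Coleman, \emph{Classical and overconvergent modular forms}, Invent. Math. 124 (1996).
\bibitem[FW]{FW} O. Fouquet and X. Wan, \emph{The Iwasawa main conjecture for universal families of modular motives}, arXiv:2107.13726.
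\bibitem[FK]{FK} T. Fukaya and K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Proc. St. Petersburg Math. Soc. XII (2006).
\bibitem[GV]{GV} R. Greenberg and V. Vatsal, \emph{On the Iwasawa invariants of elliptic curves}, Invent. Math. 142 (2000).
\bibitem[Hi]{Hida} H. Hida, \emph{A $p$-adic measure attached to the zeta functions associated with two elliptic modular forms II}, Ann. Inst. Fourier 38 (1988).
\bibitem[Hs]{Hs} M.-L. Hsieh, \emph{Hida families and $p$-adic triple product $L$-functions}, Amer. J. Math. 143 (2021).
\bibitem[Ja]{Ja} H. Jacquet, \emph{Automorphic forms on $\mathrm{GL}(2)$, Part II}, Lecture Notes in Math. 278 (1972).
\bibitem[JSV]{JSV} S. Jha, S. Shekhar and R. Vangala, \emph{Iwasawa theory for Rankin--Selberg product at an Eisenstein prime}, arXiv:2209.04482.
\bibitem[Ka]{Kato} K. Kato, \emph{$p$-adic Hodge theory and values of zeta functions of modular forms}, Ast\'erisque 295 (2004).
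\bibitem[Kz]{Katz} N. Katz, \emph{Higher congruences between modular forms}, Ann. of Math. 101 (1975).
\bibitem[KLZ]{KLZ} G. Kings, D. Loeffler and S. L. Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. 5 (2017).
\bibitem[LLZ]{LLZ} A. Lei, D. Loeffler and S. L. Zerbes, \emph{Euler systems for Rankin--Selberg convolutions of modular forms}, Ann. of Math. 180 (2014).
\bibitem[Lo1]{Lo1} D. Loeffler, \emph{A note on $p$-adic Rankin--Selberg $L$-functions}, Canad. Math. Bull. 61 (2018).
\bibitem[Lo2]{Lo2} D. Loeffler, \emph{$p$-adic $L$-functions in universal deformation families}, Ann. Math. Qu\'ebec 47 (2023).
\bibitem[LZ]{LZ} D. Loeffler and S. L. Zerbes, \emph{Rankin--Eisenstein classes in Coleman families}, Res. Math. Sci. 3 (2016).
\bibitem[MTT]{MTT} B. Mazur, J. Tate and J. Teitelbaum, \emph{On $p$-adic analogues of the conjectures of Birch and Swinnerton-Dyer}, Invent. Math. 84 (1986).
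\bibitem[Ne]{Ne} J. Nekov\'a\v r, \emph{Selmer complexes}, Ast\'erisque 310 (2006).
\bibitem[Sa]{Sa} T. Saito, \emph{Modular forms and $p$-adic Hodge theory}, Invent. Math. 129 (1997).
\bibitem[Sh]{Sh} F. Shahidi, \emph{On certain $L$-functions}, Amer. J. Math. 103 (1981).
\bibitem[Sk]{Sk} C. Skinner, \emph{Multiplicative reduction and the cyclotomic main conjecture for $\mathrm{GL}_2$}, Pacific J. Math. 283 (2016).
\bibitem[SU]{SU} C. Skinner and E. Urban, \emph{The Iwasawa main conjectures for $\mathrm{GL}_2$}, Invent. Math. 195 (2014).
\bibitem[Wa]{Wan} X. Wan, \emph{Iwasawa main conjecture for Rankin--Selberg $p$-adic $L$-functions}, arXiv:1408.4044.
\bibitem[WE]{WE} C. Wang-Erickson, \emph{Algebraic families of Galois representations and moduli spaces}, Math. Ann. 371 (2018).
\bibitem[Xu]{Xu} R. Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.
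\end{thebibliography}
\end{document}
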